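\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title[An explicit map and the $Q$-curvature isoperimetric inequality]{An explicit map and the sharp isoperimetric inequality for non-negative $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g=e^{2u}|dx|^2$ be a smooth complete normal metric on $\mr^n$, $n\geq 2$, whose top order $Q$-curvature is non-negative and has normalized integral $\alpha_0$. M. Li and X. Xu proved that the best constant in
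\[
|\partial\Omega|_g^{\frac{n}{n-1}}\geq I_g\, n^{\frac{n}{n-1}}|\mathbb{B}^n|^{\frac{1}{n-1}}|\Omega|_g
\]
is $I_g=1-\alpha_0$. We give a short elementary proof. For $\alpha_0<1$ we write down a $1$-Lipschitz diffeomorphism from $(\mr^n,g)$ onto Euclidean space with Jacobian at least $1-\alpha_0$, and apply the Euclidean isoperimetric inequality to the image of $\Omega$. The argument needs no Ricci or sectional curvature, no volume growth of geodesic balls and no Riemannian isoperimetric theorem.
\end{abstract}
\maketitle

\section{Introduction}

The relation between total curvature and isoperimetry was first understood on surfaces. Fiala \cite{Fiala} proved that on a complete, simply connected, analytic open surface with Gaussian curvature $K_g\geq0$, every compact domain satisfies
\[
|\partial\Omega|_g^2\geq 4\pi\left(1-\frac{1}{2\pi}\int K_g\,\ud\mu_g\right)|\Omega|_g .
\]
Huber \cite{Huber} extended this by potential theory to curvature of variable sign. In flat space of any dimension $n\geq2$, one has the classical inequality
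\begin{equation}\label{eq:euclid}
|\partial E|^{\frac{n}{n-1}}\geq n^{\frac{n}{n-1}}|\mathbb{B}^n|^{\frac{1}{n-1}}|E|
\end{equation}
for every compact domain $E\subset\mr^n$ with $C^1$ boundary (see \cite[Theorem 14.1]{Maggi}). Here $\mathbb{B}^n$ is the unit ball.

For a conformal metric $g=e^{2u}|dx|^2$ on $\mr^n$, the role of $K_g$ is taken by the top order $Q$-curvature $Q_g^{(n)}=e^{-nu}(-\Delta)^{\frac n2}u$. Put
\[
\ud\nu(y):=\frac{2}{(n-1)!\,|\ms^n|}\,Q_g^{(n)}(y)e^{nu(y)}\ud y,\qquad \alpha_0:=\nu(\mr^n).
\]
The metric is called \emph{normal} if $Q_g^{(n)}e^{nu}\in L^1(\mr^n)$ and, for some constant $C$,
\begin{equation}\label{eq:normal}
u(x)=\int_{\mr^n}\log\frac{|y|}{|x-y|}\,\ud\nu(y)+C .
\end{equation}
For a compact domain $\Omega$ with smooth boundary, let $|\Omega|_g=\int_\Omega e^{nu}\ud x$ and $|\partial\Omega|_g=\int_{\partial\Omega}e^{(n-1)u}\ud\sigma$, and set
\[
I_g(\Omega):=\frac{|\partial\Omega|_g^{\frac{n}{n-1}}}{n^{\frac{n}{n-1}}|\mathbb{B}^n|^{\frac{1}{n-1}}|\Omega|_g},\qquad I_g:=\inf_\Omega I_g(\Omega).
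\]

For complete normal metrics, the work of Finn \cite{Finn}, Chang, Qing and Yang \cite{CQY}, Fang \cite{Fang}, and Ndiaye and Xiao \cite{NX} shows that $\alpha_0\leq1$ and that the quotient of large Euclidean balls tends to $1-\alpha_0$. Positive lower bounds for $I_g$ came from quasiconformal maps with Jacobian comparable to $e^{nu}$. Bonk, Heinonen and Saksman \cite{BHS} built such maps by a flow when the total variation of $\nu$ is small, and Wang \cite{WangIMRN} reached the full range $\alpha_0<1$; see also \cite{WangAdv}. These bounds are not sharp. The sharp constant for $Q_g^{(n)}\geq0$ was found recently by Li and Xu.

\begin{theorem}[{\cite[Theorem 1.1]{LX}}]\label{thm:main}
Let $n\geq2$ and let $g=e^{2u}|dx|^2$ be a smooth complete normal metric on $\mr^n$ with $Q_g^{(n)}\geq0$. Then
\[
I_g=1-\alpha_0=1-\frac{2}{(n-1)!\,|\ms^n|}\int_{\mr^n}Q_g^{(n)}\,\ud\mu_g .
\]
\end{theorem}

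The proof in \cite{LX} has three stages. First, $g$ is shown to have non-negative sectional curvature. Next, its asymptotic volume ratio is bounded below by $(1-\alpha_0)^{n-1}$, using the strong $A_\infty$ property of $e^{nu}$ from \cite{BHS,WangIMRN}. Finally, Brendle's isoperimetric inequality for non-negative Ricci curvature \cite{Brendle} is applied. As noted in \cite{LX}, the second stage can be replaced by results of Li \cite{Li} and Ma \cite{Ma}; the latter rests on the fine theory of $n$-superharmonic functions.

In this paper all three stages are replaced by one computation, which gives the following statement.

\begin{theorem}\label{thm:map}
Let $g$ be as in Theorem \ref{thm:main}, with $\alpha_0<1$. There is a $C^1$ diffeomorphism $F$ of $\mr^n$ such that, for all $x,x'\in\mr^n$,
\begin{gather}
\|DF(x)\|\leq e^{u(x)},\qquad \det DF(x)\geq(1-\alpha_0)e^{nu(x)},\label{eq:DFbounds}\\
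(1-\alpha_0)\,d_g(x,x')\leq|F(x)-F(x')|\leq d_g(x,x').\label{eq:bilip}
\end{gather}
\end{theorem}

Here $\|\cdot\|$ is the operator norm and $d_g$ is the distance of $g$. Thus $F$ does not increase area and keeps at least the fraction $1-\alpha_0$ of volume, so $I_g\geq1-\alpha_0$ follows from \eqref{eq:euclid}. The map is explicit. If $W(x,s)$ is obtained from $e^{u(x)}$ by replacing $|x-y|$ with $\sqrt{|x-y|^2+s}$ in \eqref{eq:normal}, then for $\alpha_0>0$,
\begin{equation}\label{eq:F}
F(x)=-\frac12\int_0^\infty\bigl(\nabla W(x,s)-\nabla W(0,s)\bigr)\,\ud s .
\end{equation}

The strategy of transferring the problem to Euclidean space by a map is that of \cite{BHS,WangIMRN}. For $n=2$, a bi-Lipschitz parametrization with the distortion in \eqref{eq:bilip} is due to Bonk and Lang \cite{BL}. The idea of building quasiconformal maps as superpositions of gradients of radial convex functions comes from Kovalev and Maldonado \cite{KM}; Remark \ref{rem:origin} explains the link. To our knowledge, formula \eqref{eq:F} and the trace estimate of Lemma \ref{lem:trace} are new.

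In Section \ref{sec:radial} we reprove the known bounds $\alpha_0\leq1$ and $I_g\leq1-\alpha_0$, so that \eqref{eq:euclid} is the only geometric result we quote. Section \ref{sec:map} contains the construction of $F$, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}.

\section{Normal metric and its radial minorant}\label{sec:radial}

From now on $g$ satisfies the hypotheses of Theorem \ref{thm:main}. In particular $\nu$ is a finite non-negative measure without atoms. The convergence of \eqref{eq:normal} at a point $x\neq0$ shows that $\log|y|$ is $\nu$-integrable near the origin. Integrals against $\nu$ are over $\mr^n$ unless a domain is shown, and $\fint$ denotes an average.

As in \cite{Finn,CQY}, we compare $u$ with a radial function by means of Jensen's inequality. Since $\nu\geq0$, we can use a pointwise minorant instead of the spherical average. For $r>0$ and $x\neq0$, define
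\begin{align*}
v(r)&:=\int\log\frac{|y|}{r+|y|}\,\ud\nu(y)+C,\\
w(x)&:=u(x)-v(|x|)=\int\log\frac{|x|+|y|}{|x-y|}\,\ud\nu(y)\geq0 .
\end{align*}
We have $rv'(r)=-\int\frac{r}{r+|y|}\ud\nu(y)\to-\alpha_0$ as $r\to\infty$. Hence, for each fixed $t>0$,
\begin{equation}\label{eq:v}
\frac{v(r)}{\log r}\to-\alpha_0,\qquad v(tr)-v(r)\to-\alpha_0\log t\qquad\text{as } r\to\infty .
\end{equation}

\begin{lemma}\label{lem:w}
As $r\to\infty$, one has $w(r\theta)\to0$ for almost every $\theta\in\ms^{n-1}$, and
\[
\fint_{\ms^{n-1}}e^{(n-1)w(r\theta)}\ud\sigma(\theta)\to1 .
\]
\end{lemma}

\begin{proof}
Write $\hat y=y/|y|$. Since $|\theta-\hat y|\leq2$,
\[
|r\theta-y|^2=(r-|y|)^2+r|y|\,|\theta-\hat y|^2\geq\tfrac14(r+|y|)^2|\theta-\hat y|^2 ,
\]
which is the Dunkl--Williams inequality \cite{DW}. Fix $R$ with $\beta:=\nu(\{|y|\geq R\})<1$. For all $r\geq2R$,
\begin{equation}\label{eq:dom}
0\leq\log\frac{r+|y|}{|r\theta-y|}\leq h(\theta,y):=
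\begin{cases}
\log3,&|y|<R,\\
\log\bigl(2/|\theta-\hat y|\bigr),&|y|\geq R.
\end{cases}
\end{equation}
Let $H(\theta):=\int h(\theta,y)\,\ud\nu(y)$. If $\beta=0$, then $H$ is constant. Otherwise Jensen's inequality gives
\[
e^{(n-1)H(\theta)}\leq\frac{3^{(n-1)\alpha_0}}{\beta}\int_{|y|\geq R}\left(\frac{2}{|\theta-\hat y|}\right)^{(n-1)\beta}\ud\nu(y),
\]
and the right side is integrable over $\ms^{n-1}$ because $(n-1)\beta<n-1$. In both cases $e^{(n-1)H}\in L^1(\ms^{n-1})$.

The logarithm in \eqref{eq:dom} tends to $0$ for each $y$. By dominated convergence in $y$, we get $w(r\theta)\to0$ whenever $H(\theta)<\infty$, hence almost everywhere. As $w(r\theta)\leq H(\theta)$ for $r\geq 2R$, dominated convergence in $\theta$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:upper}
One has $\alpha_0\leq1$ and $I_g\leq1-\alpha_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:w} and \eqref{eq:v}, there is a direction $\theta$ with $e^{u(r\theta)}=r^{-\alpha_0+o(1)}$. Completeness forces this ray to have infinite length, so $\alpha_0\leq1$.

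For the closed Euclidean ball $B_r$ centered at the origin, the bound $u(x)\geq v(|x|)$ yields
\[
I_g(B_r)=\frac{\left(\fint_{\ms^{n-1}}e^{(n-1)u(r\theta)}\ud\sigma\right)^{\frac{n}{n-1}}}{\fint_{B_1}e^{nu(rx)}\ud x}
\leq\frac{\left(\fint_{\ms^{n-1}}e^{(n-1)w(r\theta)}\ud\sigma\right)^{\frac{n}{n-1}}}{n\int_0^1e^{n(v(tr)-v(r))}t^{n-1}\ud t}.
\]
The last numerator tends to $1$ by Lemma \ref{lem:w}. By \eqref{eq:v} and Fatou's lemma, the lower limit of the last denominator is at least $n\int_0^1t^{n(1-\alpha_0)-1}\ud t$. This equals $1/(1-\alpha_0)$ if $\alpha_0<1$, and $+\infty$ if $\alpha_0=1$. Therefore $\limsup_{r\to\infty}I_g(B_r)\leq1-\alpha_0$.
\end{proof}

\section{$Q$-curvature and a bi-Lipschitz map}\label{sec:map}

This section proves Theorem \ref{thm:map}. If $\alpha_0=0$, then $u$ is constant and $F(x)=e^ux$ works. So assume $0<\alpha_0<1$. For $x\in\mr^n$ and $s>0$, abbreviate $z=x-y$ and $\rho=|z|^2+s$, and define
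\[
U(x,s):=\frac12\int\log\frac{|y|^2}{\rho}\,\ud\nu(y)+C,\qquad W:=e^U,\qquad b(x,s):=\int\frac{|z|^2}{\rho}\,\ud\nu(y).
\]
For $s$ bounded away from $0$, every derivative in $(x,s)$ of these two integrands is bounded uniformly in $y$. Hence $U$ and $b$ are smooth, and we may differentiate under the integral sign. The symbol $\nabla$ refers to the variable $x$.

Both $W$ and $b$ are positive and decreasing in $s$, and $b\leq\alpha_0$. Monotone convergence gives
\begin{equation}\label{eq:limits}
(W,\,Wb)\to(e^u,\,\alpha_0e^u)\ \text{ as } s\to0,\qquad (W,\,Wb)\to(0,0)\ \text{ as } s\to\infty .
\end{equation}
The first limit uses that $\nu$ has no atoms, and the second that $\alpha_0>0$. The limit functions are continuous, so by Dini's theorem the convergence is locally uniform in $x$.

The next lemma is the heart of the paper. It compares the Hessian of $W$ with exact derivatives in $s$.

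\begin{lemma}\label{lem:trace}
There is a smooth field $N(x,s)$ of symmetric positive semidefinite matrices such that
\[
-\tfrac12\nabla^2W=-(\partial_sW)\,\Id-N,\qquad \tr N\leq-\partial_s(Wb).
\]
\end{lemma}

\begin{proof}
Put $a:=\int\rho^{-1}\ud\nu$. Differentiation gives
\begin{gather*}
\partial_sW=-\tfrac12aW,\qquad \partial_sb=-\int\frac{|z|^2}{\rho^2}\,\ud\nu,\\
\nabla U=-\int\frac{z}{\rho}\,\ud\nu,\qquad \nabla^2U=-a\,\Id+2\int\frac{z\otimes z}{\rho^2}\,\ud\nu .
\end{gather*}
Since $\nabla^2W=W(\nabla^2U+\nabla U\otimes\nabla U)$, the asserted identity holds with
\[
N:=W\left(\frac12\nabla U\otimes\nabla U+\int\frac{z\otimes z}{\rho^2}\,\ud\nu\right)\geq0 .
\]
The Cauchy--Schwarz inequality, applied to $\rho^{-1/2}$ and $|z|\rho^{-1/2}$, gives $|\nabla U|^2\leq ab$. Consequently
\[
\tr N\leq W\left(\tfrac12ab-\partial_sb\right)=-\partial_s(Wb).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
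For $0<s_1<s_2$, Lemma \ref{lem:trace} shows that $\int_{s_1}^{s_2}N\,\ud s$ is positive semidefinite, with trace at most $(Wb)(\cdot,s_1)-(Wb)(\cdot,s_2)$. By \eqref{eq:limits} and the Cauchy criterion, the integral
\[
M:=e^{-u}\int_0^\infty N\,\ud s
\]
converges locally uniformly in $x$. Moreover $M$ is symmetric, $M\geq0$ and $\tr M\leq\alpha_0$.

For $j\geq2$, let $F_j$ be the smooth map given by \eqref{eq:F} with the integral restricted to $[1/j,j]$. Then $F_j(0)=0$, and by Lemma \ref{lem:trace},
\[
DF_j=\bigl(W(\cdot,1/j)-W(\cdot,j)\bigr)\Id-\int_{1/j}^jN\,\ud s .
\]
The right side converges locally uniformly. Thus $F_j$ converges in $C^1_{\mathrm{loc}}$ to a map $F$ with
\begin{equation}\label{eq:DF}
DF=e^u(\Id-M).
\end{equation}
The eigenvalues $m_1,\dots,m_n$ of $M$ are non-negative and their sum is at most $\alpha_0<1$. Hence
\[
(1-\alpha_0)\Id\leq\Id-M\leq\Id,\qquad \prod_{i=1}^n(1-m_i)\geq1-\sum_{i=1}^nm_i\geq1-\alpha_0 .
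\]
This proves \eqref{eq:DFbounds}, and with it the upper bound in \eqref{eq:bilip}. Integrating \eqref{eq:DF} along the segment from $x'$ to $x=x'+\xi$, we find
\[
\langle F(x)-F(x'),\xi\rangle\geq(1-\alpha_0)|\xi|^2\int_0^1e^{u(x'+t\xi)}\ud t\geq(1-\alpha_0)|\xi|\,d_g(x,x'),
\]
which gives the lower bound. In particular $F$ is injective, and it is proper because $g$ is complete. Since $\det DF>0$, it is a diffeomorphism onto an open set. This set is closed by properness, so it is $\mr^n$.
\end{proof}

\section{Proof of the main theorem and further remarks}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:upper} gives $0\leq I_g\leq1-\alpha_0$, which settles the case $\alpha_0=1$. Let $\alpha_0<1$, let $F$ be the map of Theorem \ref{thm:map}, and let $\Omega$ be a compact domain with smooth boundary. Then $F(\Omega)$ is a compact domain with $C^1$ boundary $F(\partial\Omega)$. By \eqref{eq:DFbounds} and change of variables,
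\[
|F(\partial\Omega)|\leq\int_{\partial\Omega}\|DF\|^{n-1}\ud\sigma\leq|\partial\Omega|_g,\qquad
|F(\Omega)|=\int_\Omega\det DF\,\ud x\geq(1-\alpha_0)|\Omega|_g .
\]
Applying \eqref{eq:euclid} to $E=F(\Omega)$, we obtain
\[
|\partial\Omega|_g^{\frac{n}{n-1}}\geq n^{\frac{n}{n-1}}|\mathbb{B}^n|^{\frac{1}{n-1}}(1-\alpha_0)|\Omega|_g .
\]
So $I_g\geq1-\alpha_0$, and the theorem follows.
\end{proof}

\begin{remark}
If $0<\alpha_0<1$, the infimum $I_g$ is not attained. Indeed, $\nu$ is not carried by a hyperplane, so $N$ and $M$ are positive definite. Then $\prod(1-m_i)>1-\sum m_i$, and the volume estimate above is strict.
\end{remark}

\begin{remark}\label{rem:origin}
The following observation led to \eqref{eq:F}, although the proof does not use it. For the cone $e^u=|x|^{-\alpha_0}$, formula \eqref{eq:F} gives the radial stretch $F(x)=|x|^{-\alpha_0}x$. For several cone points $y_k$ with masses $\alpha_k>0$ adding up to $\alpha_0$, the classical Feynman parameter formula reads
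\[
\prod_k|x-y_k|^{-\alpha_k}=\int\Bigl(\sum_kt_k|x-y_k|^2\Bigr)^{-\frac{\alpha_0}{2}}\ud P(t),
\]
where $P$ is the Dirichlet distribution with parameters $\alpha_k/2$ on the simplex. The sum in parentheses has the form $|x-p|^2+c$ with $c\geq0$. So $e^u$ is an average of radial weights, each with the same exponent $\alpha_0$. Up to a translation, $F$ is the corresponding average of the radial maps $(|x-p|^2+c)^{-\alpha_0/2}(x-p)$, in the spirit of \cite{KM}.
\end{remark}

\begin{remark}
The sign of $\nu$ is essential in Lemma \ref{lem:trace}. We make no claim about the results of \cite{LX} for $Q_g^{(n)}\leq0$, or about the conjecture stated there for $Q$-curvature of variable sign.
\end{remark}

\end{document}
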